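\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\HH}{H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\wt}{\widetilde}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\all}{\mathrm{all}}
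\newcommand{\Hhat}{\hat{\mathrm H}}

\title{A short proof of Macedo's formulas for multinorm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macedo expressed the obstructions to the Hasse principle and to weak approximation for multinorm equations over a global field by means of a generalized representation group of a Galois group. We derive his formulas from the five-term exact sequence in group homology. The argument needs no auxiliary field extension and no commutator calculations. It includes Drakokhrust's formula for a single norm as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider finite separable extensions $L_1,\dots,L_n$ ($n\geq1$) of a global field $K$. Each $c\in K^*$ gives a \emph{multinorm equation}
\[
\prod_{i=1}^n N_{L_i/K}(\Xi_i)=c,
\]
which defines a torsor under the \emph{multinorm one torus}
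\[
T=\ker\Big(\prod_{i=1}^n R_{L_i/K}\Gm\xrightarrow{\ \prod_i N_{L_i/K}\ }\Gm\Big).
\]
The failure of the Hasse principle for these equations, and the failure of weak approximation for $T$, are measured by
\[
\Sha(T)=\ker\Big(\HH^1(K,T)\to\prod_v\HH^1(K_v,T)\Big)
\quad\text{and}\quad
A(T)=\Big(\prod_vT(K_v)\Big)\big/\,\overline{T(K)}.
\]
If $X$ is a smooth compactification of $T$, the Pontryagin dual of $\HH^1(K,\Pic\overline X)$ is an extension of $\Sha(T)$ by $A(T)$ (Voskresenski\u{\i} \cite[\S11.6]{Vosk}).

For one Galois extension, $\Sha(T)$ was determined by Tate \cite[p.~198]{CF}. For one arbitrary extension, Drakokhrust and Platonov \cite{DP} computed a quotient of $\Sha(T)$, the \emph{first obstruction}, and Drakokhrust \cite{Drak} reached the whole group by using generalized representation groups. See \cite{HKY,MN} for accounts and applications of their method. Macedo \cite[Theorem 3.7]{Mac} then gave formulas for all three groups above and for every $n$. His proof, the only one we know of in this generality, has four steps:
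\begin{enumerate}
\item the first obstruction is defined and computed for $n$ fields;
\item results of Opolka \cite{Op} and Drakokhrust supply an auxiliary extension of $K$ whose Galois group is a generalized representation group, and for which the first obstruction is all of $\Sha(T)$;
\item the resulting formula is transferred to any other generalized representation group, through an isomorphism of derived subgroups and a series of commutator calculations;
\item the formulas for $\HH^1(K,\Pic\overline X)$ and $A(T)$ are obtained by adapting a further argument from \cite{Drak}.
\end{enumerate}

In this paper we prove the same theorem (Theorem \ref{thm:main}) without any of these steps. Let $Y$ be the cocharacter lattice of $T$, let $G$ be the Galois group of a splitting field, and let $\wt G$ be a generalized representation group of $G$. As for every torus, the three invariants are subquotients of $\HH_1(G,Y)$. Macedo's three groups are subquotients of an explicit group $\ker\wt\psi_1$. We compare them through two natural surjections
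\[
\HH_1(G,Y)\xleftarrow{\ \pi\ }\HH_1(\wt G,Y)\xrightarrow{\ \iota\ }\ker\wt\psi_1 .
\]
Both kernels lie in the subgroup contributed by the unramified places (Lemma \ref{lem:kernels}), and this gives the three formulas at once.

Section \ref{sec:tori} recalls the description of the invariants by $\HH_1(G,Y)$. This material is classical, and versions for reductive groups can be found in \cite[\S8]{BK} and \cite{BCT}. Its dual form, in terms of characters, underlies much work on norm and multinorm equations, for instance \cite{BLP,Lee,LOY,Oki}. Section \ref{sec:rep} contains the proof of the theorem. In Section \ref{sec:app} the same method sharpens Macedo's criterion for when $\wt G$ can be replaced by $G$.

\subsection*{Notation}
Throughout, $N/K$ is a finite Galois extension containing every $L_i$, with $G=\Gal(N/K)$ and $H_i=\Gal(N/L_i)$. The set of places of $K$ that ramify in $N$ is $R$. Above each place $v$ of $K$ we fix a place of $N$, with completion $N_v$ and decomposition group $G_v$. We write $\A_N$ for the ad\`ele ring, $C_N$ for the id\`ele class group, $\Pic\overline X$ for the geometric Picard group of $X$, and ${}^\vee$ for the Pontryagin dual.

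The map on homology induced by the inclusion of a subgroup is the corestriction $\Cor$. Conjugation by an element of a group acts trivially on the homology of that group \cite[III.8.1]{Brown}, so conjugate subgroups have the same image under $\Cor$.

\section{The obstructions for an arbitrary torus}\label{sec:tori}

In this section $T$ may be any $K$-torus split by $N$. Let $Y$ be its cocharacter lattice and $\widehat T=\Hom(Y,\Z)$. Define the finite abelian groups
\[
U=\HH_1(G,Y),\qquad U_v=\Cor\HH_1(G_v,Y),\qquad
U_\all=\sum_vU_v,\qquad U_\nr=\sum_{v\notin R}U_v .
\]
By Chebotarev's theorem, $U_\nr$ is the sum of the groups $\Cor\HH_1(C,Y)$ over all cyclic subgroups $C$ of $G$, and it is unchanged if finitely many places are left out of its definition.

We quote two standard facts.
\begin{itemize}
\item[(a)] (Tate--Nakayama; see \cite{Tate} and \cite[\S6.3]{PR}.) One has $\Hhat^q(G,T(\A_N))=\bigoplus_v\Hhat^q(G_v,T(N_v))$ for all $q$. Cup products with the fundamental classes give isomorphisms
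\[
\HH_1(G_v,Y)\cong\Hhat^0(G_v,T(N_v)),\qquad U\cong\Hhat^0(G,Y\otimes C_N).
\]
They turn the natural map $\Hhat^0(G,T(\A_N))\to\Hhat^0(G,Y\otimes C_N)$ into the sum of corestrictions $\sigma\colon\bigoplus_v\HH_1(G_v,Y)\to U$.
\item[(b)] (Colliot-Th\'el\`ene--Sansuc \cite[Proposition 9.5]{CTS}.) The group $\HH^1(K,\Pic\overline X)$ is isomorphic to the kernel of the restriction map $\HH^2(G,\widehat T)\to\prod_C\HH^2(C,\widehat T)$, where $C$ runs over the cyclic subgroups of $G$.
\end{itemize}
The following consequence is well known. We include a proof, valid in every characteristic.

\begin{proposition}\label{prop:tori}
There are isomorphisms
\[
\Sha(T)\cong U/U_\all,\qquad
\HH^1(K,\Pic\overline X)^\vee\cong U/U_\nr,\qquad
A(T)\cong U_\all/U_\nr .
\]
\end{proposition}

\begin{proof}
Take the Tate cohomology of $1\to T(N)\to T(\A_N)\to Y\otimes C_N\to1$. By (a) and Hilbert's Theorem 90 we obtain the exact sequence
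\begin{equation}\label{eq:tate}
T(K)\to\bigoplus_v\HH_1(G_v,Y)\xrightarrow{\ \sigma\ }U\to\Sha(T)\to0,
\end{equation}
which gives the first isomorphism.

For each subgroup $B$ of $G$ we have $\HH^2(B,\widehat T)\cong\HH^1(B,\Hom(Y,\Q/\Z))\cong\HH_1(B,Y)^\vee$, with restriction dual to corestriction. So the second isomorphism is the dual of (b).

For the third, let $\Sigma\supseteq R$ be a finite set of places, let $T_\Sigma=\prod_{v\in\Sigma}T(K_v)$, and let $D$ be the image of the norm map $\prod_{v\in\Sigma}T(N\otimes_KK_v)\to T_\Sigma$. The subgroup $D$ is open, because the norm $R_{N/K}T_N\to T$ is smooth. It lies in the closure of $T(K)$, because the split torus $T_N$ satisfies weak approximation. Hence the closure of $T(K)$ in $T_\Sigma$ is $T(K)D$. Since $T_\Sigma/D\cong\bigoplus_{v\in\Sigma}\HH_1(G_v,Y)$ by (a), sequence \eqref{eq:tate} gives
\[
T_\Sigma/T(K)D\ \cong\
\frac{\bigoplus_v\HH_1(G_v,Y)}{\ker\sigma+\bigoplus_{v\notin\Sigma}\HH_1(G_v,Y)}
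\ \cong\ U_\all/U_\nr .
\]
The kernels of the surjections $A(T)\to T_\Sigma/T(K)D$ therefore all have the same finite index. They decrease as $\Sigma$ grows, and their intersection is trivial by the definition of the product topology. So each of them is trivial.
\end{proof}

\section{Generalized representation groups}\label{sec:rep}

From now on $T$ is the multinorm one torus. Its cocharacter lattice is given by the exact sequence
\begin{equation}\label{eq:Y}
0\to Y\to P\xrightarrow{\ \varepsilon\ }\Z\to0,\qquad P=\bigoplus_{i=1}^n\Z[G/H_i],
\end{equation}
where $\varepsilon$ sends every coset to $1$. We begin by recalling the objects in Macedo's theorem.

\begin{definition}\label{def:rep}
A \emph{generalized representation group} of $G$ is a finite central extension
\[
1\to M\to\wt G\xrightarrow{\ \lambda\ }G\to1
\]
in which $M\cap[\wt G,\wt G]$ is isomorphic to $\HH_2(G,\Z)=\Hhat^{-3}(G,\Z)$.
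\end{definition}

Fix any such extension, let $\wt G$ act on \eqref{eq:Y} through $\lambda$, and put $\wt H_i=\lambda^{-1}(H_i)$. For $v\in R$ put $\wt S_v=\lambda^{-1}(G_v)$. For $v\notin R$ let $\wt S_v$ be a cyclic subgroup of $\wt G$ with $\lambda(\wt S_v)=G_v$. As in \cite{Mac}, we require that every cyclic subgroup of $\wt G$ occur, up to conjugacy, as $\wt S_v$ for some $v\notin R$. Chebotarev's theorem allows such a choice.

The places $w\mid v$ of $L_i$ correspond to the double cosets in $\wt H_i\backslash\wt G/\wt S_v=H_i\backslash G/G_v$. Choose representatives $x_{i,w}\in\wt G$, set $\wt H_{i,w}=\wt H_i\cap x_{i,w}\wt S_vx_{i,w}^{-1}$, and form the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@C=3em{
\bigoplus_i\wt H_i^{\ab}\ar[r]^-{\wt\psi_1}&\wt G^{\ab}\\
\bigoplus_v\bigoplus_i\bigoplus_{w\mid v}\wt H_{i,w}^{\ab}\ar[r]^-{\wt\psi_2}\ar[u]^{\wt\varphi_1}
&\bigoplus_v\wt S_v^{\ab}\ar[u]_{\wt\varphi_2}
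}}
\end{equation}
The map $\wt\psi_2$ sends $h\in\wt H_{i,w}$ to $x_{i,w}^{-1}hx_{i,w}\in\wt S_v$, and the other three maps come from inclusions. Thus $\wt\psi_2$ is a direct sum of maps $\wt\psi_2^{\,v}$, one for each place. We write $\wt\psi_2^{\,\nr}=\bigoplus_{v\notin R}\wt\psi_2^{\,v}$.

\begin{lemma}\label{lem:shapiro}
The square \eqref{eq:square} is isomorphic to
\[
\xymatrix@C=3em{
\HH_1(\wt G,P)\ar[r]^-{\varepsilon_*}&\HH_1(\wt G,\Z)\\
\bigoplus_v\HH_1(\wt S_v,P)\ar[r]^-{\varepsilon_*}\ar[u]^{\Cor}
&\bigoplus_v\HH_1(\wt S_v,\Z).\ar[u]_{\Cor}
}
\]
\end{lemma}

\begin{proof}
Let $B$ be a subgroup of $\wt G$. Then $\HH_1(B,\Z)=B^{\ab}$. Let $e$ run over representatives of the $B$-orbits on the basis of $P$, with stabilizers $B_e$. Shapiro's lemma \cite[III.6.2]{Brown} gives an isomorphism $\bigoplus_eB_e^{\ab}\cong\HH_1(B,P)$, which sends $b\in B_e$ to the class of the $1$-cycle $[b]\otimes e$. The map $\varepsilon_*$ sends this class to $b\in B^{\ab}$.

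For $B=\wt G$ take the trivial cosets $e_i\in G/H_i$, whose stabilizers are the $\wt H_i$. For $B=\wt S_v$ take the cosets $x^{-1}e_i$ with $x=x_{i,w}$, whose stabilizers are the groups $x^{-1}\wt H_{i,w}x$, and let $h\in\wt H_{i,w}$ correspond to $[x^{-1}hx]\otimes x^{-1}e_i$. This identifies the rows. It also identifies the vertical maps, because the last cycle is a $\wt G$-conjugate of $[h]\otimes e_i$.
\end{proof}

In parallel with Section \ref{sec:tori}, define
\[
W=\HH_1(\wt G,Y),\qquad W_v=\Cor\HH_1(\wt S_v,Y),\qquad
W_\all=\sum_vW_v,\qquad W_\nr=\sum_{v\notin R}W_v .
\]
Let $\iota\colon W\to\HH_1(\wt G,P)$ be induced by $Y\subseteq P$. By Lemma \ref{lem:shapiro}, the long exact homology sequences of \eqref{eq:Y} for $\wt G$ and for each $\wt S_v$ give
\begin{equation}\label{eq:iota}
\iota(W)=\ker\wt\psi_1,\qquad
\iota(W_\all)=\wt\varphi_1(\ker\wt\psi_2),\qquad
\iota(W_\nr)=\wt\varphi_1(\ker\wt\psi_2^{\,\nr}).
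\end{equation}

Let $\pi\colon W\to U$ be induced by $\lambda$. Recall the five-term exact sequence \cite[VII.6.4]{Brown}. For a $B$-module $A$ and a normal subgroup $Q$ of $B$ acting trivially on $A$, it reads
\begin{equation}\label{eq:five}
\HH_2(B,A)\to\HH_2(B/Q,A)\to(Q^{\ab}\otimes A)_{B/Q}\to\HH_1(B,A)\to\HH_1(B/Q,A)\to0,
\end{equation}
where the third arrow is induced by corestriction from $\HH_1(Q,A)=Q^{\ab}\otimes A$. Applied to $\wt G\to G$ and to $\wt S_v\to G_v$, it shows that $\pi$ and the maps $\HH_1(\wt S_v,Y)\to\HH_1(G_v,Y)$ are surjective. Hence
\begin{equation}\label{eq:pi}
\pi(W)=U,\qquad\pi(W_\all)=U_\all,\qquad\pi(W_\nr)=U_\nr .
\end{equation}

\begin{lemma}\label{lem:kernels}
We have $\ker\iota\subseteq\ker\pi\subseteq W_\nr$.
\end{lemma}

\begin{proof}
We use \eqref{eq:five} twice with $B=\wt G$ and $Q=M$. Since $M$ is central, for $A=\Z$ it begins
\[
\HH_2(\wt G,\Z)\xrightarrow{\ \lambda_*\ }\HH_2(G,\Z)\to M\to\wt G^{\ab}.
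\]
The image of the middle arrow is $M\cap[\wt G,\wt G]$, which by Definition \ref{def:rep} has the same finite order as $\HH_2(G,\Z)$. So that arrow is injective, and $\lambda_*=0$. Let $\wt\delta\colon\HH_2(\wt G,\Z)\to W$ and $\delta\colon\HH_2(G,\Z)\to U$ be the connecting maps of \eqref{eq:Y}. Then $\ker\iota$ is the image of $\wt\delta$, and $\pi\circ\wt\delta=\delta\circ\lambda_*=0$. This proves the first inclusion.

For $A=Y$, the sequence shows that $\ker\pi$ is generated by the images of the tensors $m\otimes y$ with $m\in M$ and $y\in Y$. Such an image lies in $\Cor\HH_1(\langle m\rangle,Y)$. The group $\langle m\rangle$ is cyclic and central, so it equals $\wt S_v$ for some $v\notin R$. This proves the second inclusion.
\end{proof}

\begin{theorem}[{Macedo \cite[Theorem 3.7]{Mac}}]\label{thm:main}
For any generalized representation group $\wt G$ of $G$ and any smooth compactification $X$ of the multinorm one torus $T$, the maps in \eqref{eq:square} satisfy
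\begin{align*}
\Sha(T)&\cong\ker\wt\psi_1/\wt\varphi_1(\ker\wt\psi_2),\\
\HH^1(K,\Pic\overline X)&\cong\ker\wt\psi_1/\wt\varphi_1(\ker\wt\psi_2^{\,\nr}),\\
A(T)&\cong\wt\varphi_1(\ker\wt\psi_2)/\wt\varphi_1(\ker\wt\psi_2^{\,\nr}).
\end{align*}
\end{theorem}

\begin{proof}
Consider the three groups
\[
W/W_\all,\qquad W/W_\nr,\qquad W_\all/W_\nr .
\]
By Lemma \ref{lem:kernels}, each denominator contains both $\ker\iota$ and $\ker\pi$. By \eqref{eq:iota}, the map $\iota$ therefore identifies these groups with the three right-hand sides. By \eqref{eq:pi} and Proposition \ref{prop:tori}, the map $\pi$ identifies them with $\Sha(T)$, $\HH^1(K,\Pic\overline X)^\vee$ and $A(T)$. Finally, a finite abelian group is isomorphic to its dual.
\end{proof}

\begin{remark}
The vanishing of $\lambda_*$ in the proof of Lemma \ref{lem:kernels} is a standard property of generalized representation groups; see \cite{BT}. The idea of using an unramified place with $\wt S_v=\langle m\rangle$ already appears in \cite[Lemma 3.5]{Mac}.
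\end{remark}

\section{An application}\label{sec:app}

Macedo showed that $G$ itself can be used in place of $\wt G$ if a single degree $[L_j:K]$ is not divisible by $p^2$ for any prime $p$ dividing $|\HH_2(G,\Z)|$ \cite[Proposition 3.9]{Mac}. The argument above recovers this, and allows $j$ to depend on $p$.

\begin{proposition}
Suppose that $p^2\nmid\gcd([L_1:K],\dots,[L_n:K])$ for every prime $p$ dividing $|\HH_2(G,\Z)|$. Then the formulas of Theorem \ref{thm:main} hold for the square \eqref{eq:square} formed with $G,H_i,G_v$ in place of $\wt G,\wt H_i,\wt S_v$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:shapiro} and \eqref{eq:iota} remain valid when $\lambda$ is the identity of $G$, and then $W=U$. So it suffices to show that $\ker\iota=\delta(\HH_2(G,\Z))$ lies in $U_\nr$.

Let $p$ be a prime dividing $|\HH_2(G,\Z)|$ and let $G_p$ be a Sylow $p$-subgroup of $G$. Some $G/H_j$ has cardinality not divisible by $p^2$, so it contains a $G_p$-orbit $O$ of size $1$ or $p$. Put $Y_O=Y\cap\Z[O]$. The exact sequence of $G_p$-modules $0\to Y_O\to\Z[O]\to\Z\to0$ maps to \eqref{eq:Y}, and $\HH_2(G_p,\Z)$ maps onto the $p$-primary part of $\HH_2(G,\Z)$. Hence $\delta$ carries this $p$-primary part into the image of $\HH_1(G_p,Y_O)\to U$.

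The kernel $Q$ of the action of $G_p$ on $O$ has index $1$ or $p$, so some cyclic subgroup $C$ of $G_p$ maps onto $G_p/Q$. Apply \eqref{eq:five} to $C\to G_p/Q$ and to $G_p\to G_p/Q$. It shows that $\HH_1(G_p,Y_O)$ is generated by the images of $\HH_1(C,Y_O)$ and of $Q^{\ab}\otimes Y_O$, and thus by corestrictions from cyclic subgroups. Its image in $U$ therefore lies in $U_\nr$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Mac} A. Macedo, \emph{On the obstruction to the Hasse principle for multinorm equations}, arXiv:1912.11941. Statements and numbering are cited from the preprint.
\end{thebibliography}

\end{document}
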